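\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\rr}{\ensuremath{\mathbb{R}}}
\newcommand{\zz}{\ensuremath{\mathbb{Z}}}
\newcommand{\leg}{\ensuremath{\Lambda}}
\newcommand{\dfn}[1]{{\textbf {#1}}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\maxtb}{\overline{\operatorname{tb}}}
\newcommand{\maxsl}{\overline{\operatorname{sl}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Lagrangian Fillability and the Braid Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hayden and Sabloff showed that positive knots have exact Lagrangian fillings. We prove a converse up to an error that depends only on the braid index: a fillable link of braid index $n$ is the closure of an $n$-braid with at most $n(n-1)$ negative crossings. Consequently, only finitely many fillable knots have a given braid index and slice genus. We then prove the Hayden--Sabloff fillability conjecture for all closed $n$-braids whose fractional Dehn twist coefficient exceeds $2n-1$. Finally, we show that for each $n$, all links of braid index at most $n$ that satisfy the conditions of the conjecture are obtained from finitely many Legendrian links by attaching Lagrangian $1$-handles.
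\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An oriented smooth link type is \dfn{fillable} if one of its Legendrian representatives bounds an embedded, oriented, exact Lagrangian surface in the standard symplectic $B^4$. Such a surface realizes the slice genus \cite{chantraine} and induces an augmentation of Legendrian contact homology \cite{ehk}, so fillability ties together smooth and symplectic knot theory. Hayden and Sabloff \cite{hs} asked which links are fillable. They proved that all positive links are, and observed that all fillable links are quasi-positive by \cite{eliashberg, bo}. The gap between these two classes is wide, which raises the question:
\begin{quote}
\emph{How far from positive can a fillable link be?}
\end{quote}

They also observed that a filling forces the HOMFLY bound on the maximal Thurston-Bennequin number $\maxtb$ to be sharp, and they proposed that there is no further obstruction.

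\begin{conj}[Hayden--Sabloff \cite{hs}] \label{conj:hs}
The fillable knot types are exactly the quasi-positive ones for which the HOMFLY bound on $\maxtb$ is sharp.
\end{conj}

Progress has come one family at a time: alternating knots \cite{cns}, $4$-plats \cite{ls}, some almost positive links \cite{tagami}, and slice knots that have a suitable quasi-positive representative \cite{mt} or a star-shaped ribbon disk \cite{bz}. Closest to this paper is the work of Hughes and Ma \cite{hm}, who proved the conjecture for closed $3$-braids. Their proof rests on Orevkov's description of quasi-positive $3$-braids, which, as they point out, has no known analogue on more strands.

Our results apply in every braid index. Write $\delta = \sigma_{n-1} \cdots \sigma_1 \in B_n$, so that $\delta^n$ is the full twist $\Delta^2$. The first theorem says that a fillable link is a positive braid with a single negative full twist spread through it.

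\begin{thm} \label{thm:normal}
A fillable link $K$ of braid index $n$ is the closure of an $n$-braid
\begin{equation} \label{eq:normal}
w_1 \delta^{-1} \, w_2 \delta^{-1} \cdots w_n \delta^{-1},
\end{equation}
where $w_1, \ldots, w_n$ are positive words in $\sigma_1, \ldots, \sigma_{n-1}$ of total length $\maxtb(K) + n^2$. The same holds for every link whose maximal Thurston-Bennequin and self-linking numbers agree.
\end{thm}

The braid \eqref{eq:normal} has $n(n-1)$ negative crossings, and quadratic growth in $n$ cannot be avoided; see Example~\ref{ex:cable}. Let $c$, $g$, and $g_4$ denote the crossing number, Seifert genus, and slice genus.

\begin{cor} \label{cor:finite}
If $K$ is a fillable knot of braid index $n$, then
$$c(K) \leq 2g_4(K) + 2n^2 - n - 1 \qquad \text{and} \qquad g(K) \leq g_4(K) + n(n-1).$$
Up to Legendrian isotopy, at most $n^{n^2 + 2h - 1}$ fillable Legendrian knots have braid index $n$ and slice genus $h$. In particular, there are only finitely many Lagrangian slice knots of each braid index.
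\end{cor}

No such finiteness holds for quasi-positive knots. For odd $k>0$, the closures of the $3$-braids $(\sigma_1^k \sigma_2 \sigma_1^{-k}) \sigma_2$ are quasi-positive slice knots of determinant $k^2$.

The second theorem characterizes fillability for braids whose fractional Dehn twist coefficient $\omega$ is large. It confirms Conjecture~\ref{conj:hs} for their closures, and it extends the criterion that Hughes and Ma found for quasi-positive $3$-braids.

\begin{thm} \label{thm:twisted}
Let $n \geq 3$, and let $K$ be the closure of an $n$-braid $\beta$ with $\omega(\beta) > 2n-1$. The following are equivalent:
\begin{enumerate}
\item $K$ is fillable;
\item the HOMFLY bound on $\maxtb(K)$ is sharp;
\item the maximal Thurston-Bennequin and self-linking numbers of $K$ agree;
\item $K$ is the closure of $\Delta^{-2} u$ for some positive $n$-braid $u$.
\end{enumerate}
When they hold, every Legendrian representative of $K$ with maximal Thurston-Bennequin number is the $(-1)$-closure of a positive braid and has a decomposable filling.
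\end{thm}

The last theorem makes no assumption on twisting or genus. Let $\chi_4$ denote the largest Euler characteristic of a smooth oriented surface in $B^4$, without closed components, that bounds a given link. Call a Legendrian link $\leg$ \dfn{sharp} if $\tb(\leg)$ equals both $-\chi_4(\leg)$ and the HOMFLY bound. Fillable Legendrian links are sharp, and every link type satisfying the two conditions in Conjecture~\ref{conj:hs} has a sharp representative.

\begin{thm} \label{thm:generation}
For each $n$, there is a finite set $\mathcal{F}_n$ of sharp Legendrian links of braid index at most $n$ with the following property. Every sharp Legendrian link of braid index at most $n$ is obtained from a member of $\mathcal{F}_n$ by Legendrian isotopies and Lagrangian $1$-handle attachments. In particular, if the members of $\mathcal{F}_n$ are fillable, then Conjecture~\ref{conj:hs} holds in braid index at most $n$.
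\end{thm}

We do not settle Conjecture~\ref{conj:hs} in general, and our proof gives no bound on the size of $\mathcal{F}_n$.

All three theorems come from drawing the link as a front without cusps on the Heegaard torus of $S^3$. Toroidal fronts were developed by Baker and Grigsby \cite{bg}, and those without cusps are essentially the transverse-Legendrian links of Dynnikov \cite{dynnikov}. Our key observation is that a theorem of Dynnikov and Prasolov \cite{dp} lets us choose such a front for a fillable link so that it winds exactly $n$ times in \emph{both} directions of the torus.

Section~\ref{sec:background} collects the results that we quote. We construct the fronts and deduce Theorem~\ref{thm:normal} and Corollary~\ref{cor:finite} in Section~\ref{sec:normal}. Theorem~\ref{thm:twisted} is proved in Section~\ref{sec:twisted}, and Theorem~\ref{thm:generation} in Section~\ref{sec:generation}.

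\section{Background}
\label{sec:background}

All links are oriented. For fronts, classical invariants, and transverse push-offs, we refer to \cite{etnyre}. We write $K^*$ for the mirror of $K$, $\maxsl(K)$ for its maximal self-linking number, and $e(\beta)$ for the exponent sum of a braid. A word \dfn{contains} another if the second is a subsequence of the first. A consecutive subsequence is a \dfn{factor}.

\subsection{Bounds on the Thurston-Bennequin Number}
\label{ssec:bounds}

Normalize the HOMFLY polynomial by $v^{-1} P_+ - v P_- = z P_0$ and $P_{\text{unknot}} = 1$. Every Legendrian representative $\leg$ of $K$ satisfies
\begin{equation} \label{eq:bounds}
\tb(\leg) + |\rot(\leg)| \leq \maxsl(K) \leq \min \bigl\{ -\chi_4(K), \ \operatorname{mindeg}_v P_K - 1 \bigr\}.
\end{equation}
The two terms on the right are the slice-Bennequin bound \cite{rudolph} and the HOMFLY bound. Quasi-positive links satisfy $\maxsl = -\chi_4$.

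Let $R(\leg)$ be the coefficient of $v^{\tb(\leg)+1}$ in $P_K$, so that $\leg$ attains the HOMFLY bound exactly when $R(\leg) \neq 0$. Rutherford \cite{rutherford} proved that $R(\leg)$ counts the oriented normal rulings of $\leg$, weighted by powers of $z$. In particular, \emph{its coefficients are non-negative}. A fillable Legendrian link has $\tb = -\chi_4$ and $R \neq 0$; see \cite{chantraine, hs, hm}.

\subsection{Rectangular Diagrams}
\label{ssec:rectangular}

A rectangular diagram $D$ consists of horizontal and vertical edges, with vertical edges passing over horizontal ones. Turning $D$ counterclockwise by $45^\circ$ gives the front of a Legendrian link $\leg_+(D)$. Turning it clockwise and switching all crossings gives the front of a Legendrian representative $\leg_-(D)$ of the mirror. Dynnikov and Prasolov showed that these two links are independent.

\begin{thm}[{\cite[Theorems 7 and 9]{dp}}] \label{thm:dp}
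Let $K$ be a link of braid index $n$.
\begin{enumerate}
\item For any Legendrian representatives $\leg$ of $K$ and $\leg'$ of $K^*$, there is a rectangular diagram $D$ such that $\leg_+(D)$ and $\leg_-(D)$ are Legendrian isotopic to $\leg$ and $\leg'$.
\item If $\beta \in B_n$ and $\beta' \in B_{n'}$ both close to $K$, then $|e(\beta') - e(\beta)| \leq n' - n$.
\end{enumerate}
\end{thm}

Since every transverse link is transversely isotopic to a closed braid, the second part shows that for such a minimal braid $\beta$,
\begin{equation} \label{eq:jones}
\maxsl(K) = e(\beta) - n \qquad \text{and} \qquad \maxsl(K^*) = -e(\beta) - n.
\end{equation}

\subsection{The Fractional Dehn Twist Coefficient}
\label{ssec:fdtc}

Let $n \geq 3$. Give the $n$-punctured disk a hyperbolic metric with geodesic boundary, and compactify its universal cover to a closed disk. Fix a lift $C$ of the boundary circle. The complement of $\overline{C}$ in the boundary of the closed disk is a line. The group $B_n$ acts on this line by increasing homeomorphisms, through the lifts that fix $C$ pointwise. We write this as a right action, so that letters act in the order in which they are read. The line can be identified with $\rr$ so that
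$$x \cdot \Delta^2 = x+1 \qquad \text{and} \qquad x \cdot \sigma_i \geq x$$
for all $x$ and $i$, and then $\omega(\beta)$ is the translation number of $\beta$; see \cite{sw, malyutin}. It is a conjugacy invariant, and $\omega(\Delta^2 \beta) = \omega(\beta) + 1$. If $k$ is an integer and $x \cdot \beta \leq x + k$ for some $x$, then $\omega(\beta) \leq k$.

The next lemma is a direct consequence of work of Feller and Hubbard.

\begin{lem} \label{lem:fh}
If $\beta \in B_n$ satisfies $\omega(\beta) > n-1$, then its closure has braid index $n$, and every $\beta' \in B_n$ with the same closure satisfies $|\omega(\beta) - \omega(\beta')| \leq n-1$.
\end{lem}

\begin{proof}
The first claim is \cite[Theorem 1.1]{fh}. It implies $e(\beta) = e(\beta')$ by Theorem~\ref{thm:dp}. By \cite[Theorem 1.3]{fh}, the homogenized Upsilon invariant of an $n$-braid, evaluated at $t = 2/(n-1)$, equals $(2\omega - e)/(n-1)$. By \cite[Proposition 3.3]{fh}, its values on $\beta$ and $\beta'$ differ by at most $t(n-1) = 2$.
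\end{proof}

\subsection{Positive Words and Lagrangian Handles}
\label{ssec:handles}

As in \cite{ehk}, we require the primitive of the Liouville form on an exact cobordism to be constant on each end, so that cobordisms can be stacked. A filling is \dfn{decomposable} if it is built from isotopies, $0$-handles, and $1$-handles.

A positive braid word can be drawn as a front without cusps, and braid relations are then Legendrian isotopies. The bigon formed by $\sigma_i^2$ contains a contractible Reeb chord. Hence the link with $\sigma_i^2$ is obtained from the link with $\sigma_i$ by attaching an oriented $1$-handle \cite{ehk, cggs}. We call the replacement of $\sigma_i^2$ by $\sigma_i$ a \dfn{pinch}.

For a set $J$ of generators, let $\Delta_J$ be a reduced word for the longest element of the subgroup of $S_n$ that $J$ generates. When $J$ consists of all generators, this is the half twist $\Delta$.

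\begin{lem} \label{lem:demazure}
A positive word in $J$ that contains a reduced word for the longest element can be turned into $\Delta_J$ by braid relations and pinches.
\end{lem}

\begin{proof}
Braid relations turn any non-reduced word into one with a factor $\sigma_i^2$, so the two moves eventually produce a reduced word. Both preserve the Demazure product, which is the largest element in the Bruhat order represented by a subsequence \cite{km}.
\end{proof}

The \dfn{$(-1)$-closure} $\leg(u)$ of a positive $n$-braid word $u$ is the Legendrian satellite of the standard unknot with pattern $u$. Smoothly, it is the closure of $\Delta^{-2} u$, and $\tb(\leg(u)) = e(u) - n^2$. The link $\leg(\Delta^2)$ is the standard Legendrian unlink \cite[Section 2]{cn}, which is filled by $0$-handles.

\section{Fillable Links are Nearly Braid Positive}
\label{sec:normal}

Write points of $S^3$ as $(\sqrt{1-\rho}\, e^{2\pi i \theta}, \sqrt{\rho}\, e^{2\pi i \varphi})$. The standard contact structure is the kernel of $\alpha = (1-\rho)\, d\theta + \rho\, d\varphi$. On the region $0<\rho<1$, it is the kernel of $d\varphi - m\, d\theta$, where $m = -(1-\rho)/\rho$ ranges over the negative reals. A Legendrian link in this region is therefore recovered from its front in the $(\theta, \varphi)$-torus, and steeper strands have smaller $\rho$.

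We call a front on the torus \dfn{monotone} if it has no cusps, has negative slope everywhere, is oriented by increasing $\theta$, and has only transverse double points. Its homology class is $(a,-b)$ with $a, b > 0$. It crosses the circle $\varphi = 0$ exactly $b$ times, and we call these events \dfn{wraps}. After a perturbation, all crossings and wraps occur at different values of $\theta$.

\begin{lem} \label{lem:read}
Suppose that $\leg$ has a monotone front of class $(a,-b)$ with $\ell$ crossings. Then the positive transverse push-off of $\leg$ is the closure of an $a$-braid
$$\beta_\leg = w_1 \delta^{-1} \cdots w_b \delta^{-1},$$
where $w_i$ is the positive word read from the crossings between two consecutive wraps. Moreover, $\tb(\leg) = \ell - ab$ and $\rot(\leg) = a-b$.
\end{lem}

\begin{proof}
As $\theta$ increases along $\leg$, the link is a closed $a$-braid about the axis $\rho = 1$. Multiplying $\rho$ by a constant less than $1$ makes $\alpha$ positive along the link, so this closed braid is the positive push-off.

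In each page $\{\theta = \text{const}\}$, number the $a$ points in order of increasing $\varphi \in (0,1)$. At a crossing, two consecutive points trade places, and the one that moves down in the order has smaller $\rho$. This contributes a positive generator. At a wrap, the first point crosses the ray $\varphi = 0$ and becomes the last. We may homotope its path across the center of the page, so that it instead moves up past all of the other points while having smaller $\rho$. This contributes $\sigma_1^{-1} \cdots \sigma_{a-1}^{-1} = \delta^{-1}$.

The self-linking number of the closed braid now gives
$$\tb(\leg) - \rot(\leg) = e(\beta_\leg) - a = \ell - ab + b - a.$$
The involution $(\theta, \varphi, \rho) \mapsto (-\varphi, -\theta, 1-\rho)$ sends $\alpha$ to $-\alpha$, so it preserves $\tb$ and negates $\rot$. It carries our front to a monotone front of class $(b,-a)$. Thus $\tb(\leg) + \rot(\leg) = \ell - ab + a - b$, and the lemma follows.
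\end{proof}

We next find monotone fronts whose homology class is small. The passage from a rectangular diagram to a braid goes back to Cromwell \cite{cromwell}; we perform it in both directions at once.

\begin{lem} \label{lem:exist}
Every Legendrian representative $\leg$ of a link $K$ is Legendrian isotopic to a link with a monotone front of class $(a,-b)$, where
$$a + b = -\tb(\leg) - \maxsl(K^*).$$
\end{lem}

\begin{proof}
Choose a Legendrian representative $\leg'$ of $K^*$ with $\tb(\leg') + |\rot(\leg')| = \maxsl(K^*)$, such as a Legendrian approximation of a transverse representative with maximal self-linking number. The rotation $(x,y,z) \mapsto (x,-y,-z)$ of $\rr^3$ preserves the oriented link type and $\tb$ while negating $\rot$, so the sign of $\rot(\leg')$ is at our disposal.

Let $D$ be a diagram for $\leg$ and $\leg'$ as in Theorem~\ref{thm:dp}. Suppose that $D$ has $G$ vertical edges, of which $b$ point up, and that $a$ of its horizontal edges point left. Label each of the $2G$ corners by the directions of its two edges: right or left, and up or down. Counting endpoints of edges, we find that the numbers of corners of each kind satisfy
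$$N_{LU} + N_{LD} = 2a \qquad \text{and} \qquad N_{RD} + N_{LD} = 2(G-b).$$
The corners $RU$ and $LD$ become the cusps of $\leg_+(D)$, and the corners $RD$ and $LU$ become the cusps of $\leg_-(D)$. The two fronts have opposite writhes, so
$$\tb(\leg) + \tb(\leg') = -G.$$
In the front of $\leg_-(D)$, the cusps $RD$ are traversed in one vertical direction and the cusps $LU$ in the other. Hence
$$\rot(\leg') = \pm \tfrac{1}{2} (N_{RD} - N_{LU}) = \pm (G - a - b),$$
with a sign that does not depend on $D$. By making the right choice of sign for $\rot(\leg')$ at the outset, we arrange that $G - a - b = |\rot(\leg')|$. Then
$$a + b = -\tb(\leg) - \tb(\leg') - |\rot(\leg')| = -\tb(\leg) - \maxsl(K^*).$$

Now place $D$ in a square in the torus. Perturbing its edges to have negative slope and smoothing its corners gives the front of $\leg_+(D)$, turned back by $45^\circ$. Each edge lies on a horizontal or vertical circle of the torus. Replacing the edge by the complementary arc of that circle slides it across a meridian disk of one of the Heegaard solid tori, and this does not change the Legendrian isotopy class \cite[Proposition 4.6]{bg}. Make this replacement for the $a$ edges that point left and the $b$ edges that point up. All edges now point right or down, so the resulting front is monotone of class $(a,-b)$.
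\end{proof}

\begin{prop} \label{prop:front}
Let $K$ have braid index $n$. Every Legendrian representative $\leg$ of $K$ with $\tb(\leg) = \maxsl(K)$ is Legendrian isotopic to a link with a monotone front of class $(n,-n)$ that has $\tb(\leg) + n^2$ crossings.
\end{prop}

\begin{proof}
Take the front from Lemma~\ref{lem:exist}. By \eqref{eq:jones}, $a + b = -\maxsl(K) - \maxsl(K^*) = 2n$. By \eqref{eq:bounds}, $\rot(\leg) = 0$. Lemma~\ref{lem:read} then gives $a = b = n$ and $\ell = \tb(\leg) + n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
A fillable Legendrian link has $\tb = -\chi_4$, and hence $\tb = \maxsl$ by \eqref{eq:bounds}. Apply Proposition~\ref{prop:front} and Lemma~\ref{lem:read}.
\end{proof}

It will be useful to describe a monotone front of class $(n,-n)$ by its preimage in $\rr^2$. Listing the heights of the strands in order over each $\theta$ gives continuous, strictly decreasing \dfn{height functions} $h_k \colon \rr \to \rr$, for $k \in \zz$, such that
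\begin{equation} \label{eq:heights}
h_k \leq h_{k+1}, \qquad h_{k+n} = h_k + 1, \qquad h_k(\theta + 1) = h_k(\theta) - 1.
\end{equation}
A crossing has \dfn{type} $k \in \zz/n$ if it occurs where $h_k = h_{k+1}$.

\begin{lem} \label{lem:count}
Up to Legendrian isotopy, at most $n^\ell$ links have a monotone front of class $(n,-n)$ with $\ell$ crossings.
\end{lem}

\begin{proof}
Suppose that two such fronts have the same sequence of crossing types for $\theta \in [0,1)$. After reparametrizing $\theta$, their crossings occur at the same values of $\theta$. Convex combinations of corresponding strands then form a family of monotone fronts with no tangencies, which lifts to a Legendrian isotopy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Here $\maxtb(K) = 2g_4(K) - 1$, so the closure of \eqref{eq:normal} is a diagram with $2g_4(K) - 1 + n^2 + n(n-1)$ crossings and $n$ Seifert circles. This gives the bound on $c(K)$, and Seifert's algorithm gives the bound on $g(K)$. The count follows from Proposition~\ref{prop:front} and Lemma~\ref{lem:count}.
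\end{proof}

\begin{ex} \label{ex:cable}
The knot $m(9_{46})$ is a closed $4$-braid and bounds a Lagrangian disk \cite{hs}. Let $K_p$ be its $(p,1)$-cable. Satellite operations preserve Lagrangian concordance \cite{cns}, and the pattern $\Delta^2 \delta \in B_p$ takes the standard unknot to itself, so $K_p$ also bounds a Lagrangian disk. Its braid index $n$ is at most $4p$. On the other hand, Freedman and He \cite{freedman-he} showed that a satellite of a non-trivial knot with winding number $p$ has at least $p^2$ crossings. Thus $c(K_p) \geq p^2 \geq n^2/16$, and $n$ tends to infinity with $p$ by Corollary~\ref{cor:finite}. By \eqref{eq:jones}, any $n$-braid closing to $K_p$ has exponent sum $n-1$, so it has at least $n^2/32 - n/2$ negative crossings.
\end{ex}

\begin{rem}
Lemmas~\ref{lem:read} and~\ref{lem:exist} apply to any link $K$. If $K$ has braid index $n$ and $d = \maxsl(K) - \maxtb(K)$, they give a front with $a + b = 2n + d$, and hence
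$$c(K) \leq \maxtb(K) + \tfrac{1}{2} (2n + d)^2.$$
So the braid index, $\maxsl$, and $\maxtb$ together determine a link up to finitely many possibilities. In particular, the conjecture of Cornwell, Ng, and Sivek \cite{cns} that slice knots with $\maxtb = -1$ are Lagrangian slice concerns only finitely many knots in each braid index.
\end{rem}

\section{Twisted Braids and Fillability}
\label{sec:twisted}

In this section, $n \geq 3$. To prove Theorem~\ref{thm:twisted}, we show that twisting forces a monotone front to avoid one crossing type altogether. The link is then a $(-1)$-closure, which we can pinch down to an unlink. Both steps rely on the fact that a positive word cannot twist unless its letters sweep back and forth across the strands.

Put the punctures of the disk on a horizontal line, and let $\gamma_i$ be the vertical arc that separates the first $i$ punctures from the others. The lifts of these disjoint arcs that have an endpoint on $C$ meet $C$ in the periodic order $\gamma_1, \ldots, \gamma_{n-1}, \gamma_{n-1}, \ldots, \gamma_1$. Their other endpoints lie on the line $\rr$ of Section~\ref{ssec:fdtc} in the same order. We obtain points
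$$x_1 < x_2 < \cdots < x_{n-1} < y_{n-1} < \cdots < y_1 < x_1 + 1,$$
where $x_i$ and $y_i$ come from $\gamma_i$. We call the integer translates of $x_i$ and $y_i$ \dfn{marks} with \dfn{label} $i$. For $j \neq i$, the generator $\sigma_j$ is supported away from $\gamma_i$, so it fixes every mark with label $i$.

\begin{lem} \label{lem:marks}
Let $p_1 < \cdots < p_r$ be marks with labels $i_1, \ldots, i_r$, where consecutive labels differ. If a positive word $u$ does not contain $\sigma_{i_1} \cdots \sigma_{i_r}$, then $p_1 \cdot u \leq p_r$.
\end{lem}

\begin{proof}
Apply the letters of $u$ to $p_1$ one at a time. A point that is at most $p_k$ remains so under every letter other than $\sigma_{i_k}$. If $k<r$, it is at most $p_{k+1}$ after the letter $\sigma_{i_k}$, since that letter fixes $p_{k+1}$. So the point can pass $p_r$ only after the letters $\sigma_{i_1}, \ldots, \sigma_{i_r}$ have been read in this order.
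\end{proof}

\begin{lem} \label{lem:gap}
Suppose that $\leg$ has a monotone front of class $(n,-n)$ and that $\omega(\beta_\leg) > n$. Then $\leg$ is Legendrian isotopic to $\leg(u)$ for a positive word $u$ such that $\Delta^{-2} u$ is conjugate to $\beta_\leg$.
\end{lem}

\begin{proof}
Write $\beta_\leg = w_1 \delta^{-1} \cdots w_n \delta^{-1}$. We first claim that some $w_i$ contains $\sigma_1 \cdots \sigma_{n-1}$. If none does, then Lemma~\ref{lem:marks} gives
$$x_1 \cdot w_i \delta^{-1} \leq x_1 \cdot w_i \leq x_{n-1} < x_1 + 1$$
for every $i$. Hence $x_1 \cdot \beta_\leg \leq x_1 + n$, contradicting $\omega(\beta_\leg) > n$.

Let $I$ be the open interval between two consecutive wraps in which this word $w_i$ is read. There is an index $j$ such that
$$h_j < 0 < h_{j+1} \leq \cdots \leq h_{j+n} < 1$$
on $I$. By the claim, there are $\theta_1 < \cdots < \theta_{n-1}$ in $I$ with $h_{j+k}(\theta_k) = h_{j+k+1}(\theta_k)$. Since the height functions decrease, it follows that
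$$h_{j+n}(\theta_{n-1}) \leq h_{j+1}(\theta_1).$$

We next claim that the front has no crossing of type $j$. Such crossings recur with period $1$ and avoid $I$. If there were one, we could therefore find $\theta_0$ with $h_j(\theta_0) = h_{j+1}(\theta_0)$ and $I \subset (\theta_0, \theta_0 + 1)$. Using \eqref{eq:heights}, we would reach the contradiction
$$h_j(\theta_0) = h_{j+1}(\theta_0) > h_{j+1}(\theta_1) \geq h_{j+n}(\theta_{n-1}) > h_{j+n}(\theta_0 + 1) = h_j(\theta_0).$$

Thus $h_{j+n} < h_{j+1} + 1$ everywhere. For $j < k \leq j+n$ and $0 \leq t < 1$, set
$$h_k^t(\theta) = (1-t) h_k(\theta) - t \theta.$$
These functions also satisfy $h^t_{j+n} < h^t_{j+1} + 1$, and they define monotone fronts with the same crossings. We thus obtain an isotopy through Legendrian links that are closed braids. As $t \to 1$, the fronts converge in $C^1$ to the circle $\varphi = -\theta$, which is the front of the standard unknot. The coordinates $(\theta, \varphi + \theta, m+1)$ identify a neighborhood of this unknot with a neighborhood of the zero section in $J^1(S^1)$. In these coordinates, the front of our link is a positive $n$-braid $u$, so the link is $\leg(u)$. The coordinate $\varphi + \theta$ differs from $\varphi$ by one full rotation of the page, so $\beta_\leg$ is conjugate to $\Delta^{-2} u$.
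\end{proof}

\begin{lem} \label{lem:fill}
If $u$ is a positive $n$-braid word with $\omega(u) > n$, then $\leg(u)$ has a decomposable filling.
\end{lem}

\begin{proof}
Consider the marks
$$x_1, \ldots, x_{n-1}, \ y_{n-2}, \ldots, y_1, \ x_2 + 1, \ldots, x_{n-1} + 1, \ y_{n-2} + 1, \ldots, y_1 + 1, \ \ldots,$$
ending with $y_1 + n - 1$. Since $\omega(u) > n$, we have $x_1 \cdot u > x_1 + n$. By Lemma~\ref{lem:marks}, $u$ contains
$$\sigma_1 \, (\sigma_2 \cdots \sigma_{n-1} \, \sigma_{n-2} \cdots \sigma_1)^n.$$
This word consists of $2n$ passes, running alternately from $\sigma_1$ to $\sigma_{n-1}$ and back, in which consecutive passes share one letter. Any $n-1$ consecutive passes contain the word
$$(\sigma_1 \cdots \sigma_{n-1}) (\sigma_{n-2} \cdots \sigma_1) (\sigma_2 \cdots \sigma_{n-2}) (\sigma_{n-3} \cdots \sigma_2) \cdots$$
or its image under $\sigma_i \mapsto \sigma_{n-i}$. Both are reduced words for the longest permutation. Using the passes $1, \ldots, n-1$ and $n+1, \ldots, 2n-1$, we may write $u = u' u''$, where each of $u'$ and $u''$ contains such a reduced word.

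By Lemma~\ref{lem:demazure}, braid relations and pinches turn $u$ into $\Delta^2$. Hence $\leg(u)$ is obtained from the standard unlink $\leg(\Delta^2)$ by isotopies and $1$-handles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
By Lemma~\ref{lem:fh}, $K$ has braid index $n$. The implications $(1) \Rightarrow (2) \Rightarrow (3)$ follow from Section~\ref{ssec:bounds}. If (4) holds, then $\tb(\leg(u)) = e(\Delta^{-2} u) - n$, which is $\maxsl(K)$ by \eqref{eq:jones}. So (4) implies (3).

Now assume (3), and let $\leg$ be any representative of $K$ with maximal Thurston-Bennequin number. By Proposition~\ref{prop:front}, we may assume that $\leg$ has a monotone front of class $(n,-n)$. The $n$-braids $\beta_\leg$ and $\beta$ have the same closure, so Lemma~\ref{lem:fh} gives
$$\omega(\beta_\leg) \geq \omega(\beta) - (n-1) > n.$$
By Lemma~\ref{lem:gap}, $\leg$ is isotopic to $\leg(u)$ for a positive word $u$ with $\omega(u) = \omega(\beta_\leg) + 1$. This proves (4). Lemma~\ref{lem:fill} then proves (1) and the last sentence of the theorem.
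\end{proof}

\section{Sharp Links are Finitely Generated}
\label{sec:generation}

We prove Theorem~\ref{thm:generation} by showing that a sharp link whose front is sufficiently long can be pinched to another sharp link. First, we check that the moves of Section~\ref{ssec:handles} are available for monotone fronts. Commuting distant letters does not change the diagram of a front, so we regard the words $w_i$ as defined up to such commutations.

\begin{lem} \label{lem:moves}
Suppose that $\leg$ has a monotone front of class $(n,-n)$ with words $w_1, \ldots, w_n$. Applying a braid relation, making a pinch, or deleting a factor $\sigma_k^2$ in one of the $w_i$ gives the words of another monotone front of class $(n,-n)$. In the first case, the new link is Legendrian isotopic to $\leg$. In the second, $\leg$ is obtained from the new link by isotopies and a $1$-handle.
\end{lem}

\begin{proof}
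The factor being changed corresponds to a triangle or bigon face of the front. One side of this face spans its entire range of $\theta$. Move that side by convex interpolation until it is $C^1$-close to the rest of the boundary of the face, except near the third vertex in the case of a triangle. This is a Legendrian isotopy, and it keeps the slopes negative.

A bigon now lies in a small $1$-jet neighborhood of a single strand, where it can be pinched or removed by a $C^1$-small change of the front. For a triangle, slide the two ends of the long side along the nearly parallel short sides until they are close to the third vertex. Then perform the triple point move by a small translation. Neither operation affects the signs of the slopes.
\end{proof}

Suppose that $\leg_2$ is such a link and that one of its words has a factor $\sigma_k^2$. Let $\leg_1$ and $\leg_0$ be the results of pinching and of deleting that factor. By Lemma~\ref{lem:read}, $\tb(\leg_2) = \tb(\leg_1) + 1 = \tb(\leg_0) + 2$, so the skein relation gives
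\begin{equation} \label{eq:skein}
R(\leg_2) = z R(\leg_1) + R(\leg_0).
\end{equation}
Since all coefficients are non-negative, $R(\leg_2)$ is non-zero if and only if $R(\leg_1)$ or $R(\leg_0)$ is. Gonz\'alez-Meneses and Manch\'on \cite{gm} used a similar absence of cancellation for positive braids.

We also need a standard fact about long words.

\begin{lem} \label{lem:pump}
For every finite alphabet and every $M$, there is an $L$ with the following property. Each word of length at least $L$ has a factor that is a concatenation of $M$ non-empty words, all of which use exactly the same set of letters.
\end{lem}

\begin{proof}
We use induction on the size of the alphabet, the case of one letter being clear. Reading from the left, cut the word into shortest blocks that use every letter, followed by a remainder. If there are $M$ blocks, we are done. If not, then some block or the remainder has length at least $L/M$. Without its last letter, it is a long word in a smaller alphabet.
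\end{proof}

The next argument uses Higman's lemma, which was applied to quasi-positive surfaces by Baader, Dehornoy, and Liechti \cite{bdl}.

\begin{prop} \label{prop:reduce}
For each $n$, there is a number $t_n$ with the following property. Every sharp Legendrian link $\leg$ of braid index $n$ with $\tb(\leg) > t_n$ is obtained from a sharp link of braid index at most $n$ by isotopies and at least one $1$-handle.
\end{prop}

\begin{proof}
The case $n=1$ is vacuous once $t_1 = -1$, so assume $n \geq 2$. Let $W$ be the set of $n$-tuples of positive words for which the braid \eqref{eq:normal} satisfies $e - n = -\chi_4$. Inserting a letter into one of the words raises $e$ by one. It also attaches a band to the closure, so it raises $-\chi_4$ by at most one. By the slice-Bennequin bound, $W$ is closed under such insertions. Higman's lemma \cite{higman} implies that a set of $n$-tuples of words has only finitely many minimal elements under containment. Choose $N \geq 3$ so that each minimal element of $W$ has total length at most $N$.

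Let $L$ be given by Lemma~\ref{lem:pump} for $M = (N+1) n^2$, and set $t_n = nL$. Let $\leg$ be as in the statement, with the front given by Proposition~\ref{prop:front}. Its tuple $(w_1, \ldots, w_n)$ lies in $W$, and some $w_i$ has length at least $L$. This word has a factor $u = u_0 u_1 \cdots u_N$ in which each $u_k$ is a concatenation of $n^2$ words, all using exactly the letters of one non-empty set $J$. In particular, each $u_k$ contains $\Delta_J$.

By Lemma~\ref{lem:demazure}, braid relations and pinches turn $u$ into $\Delta_J^{N+1}$, and at least one further pinch turns this into $\Delta_J^N$. Let $\leg'$ be the link that Lemma~\ref{lem:moves} provides, with $\Delta_J^N$ in place of $u$. It is a closed $n$-braid, and $\leg$ is obtained from it by isotopies and at least one $1$-handle. It remains to check that $\leg'$ is sharp.

We begin with the slice-Bennequin bound. The tuple of $\leg$ contains a minimal element of $W$. The part of this element that lies in $u$ is a word $q$ in $J$ of length at most $N$. Any such word divides $\Delta_J^N$, that is, $\Delta_J^N = q q'$ for a positive word $q'$. Replacing $u$ by $q q'$ gives a tuple that still contains the minimal element and that represents $\beta_{\leg'}$. Hence
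$$\tb(\leg') = e(\beta_{\leg'}) - n = -\chi_4(\leg').$$

We turn to the HOMFLY bound. Since $R(\leg) \neq 0$, we may apply braid relations and \eqref{eq:skein} to shorten $u$, keeping $R$ non-zero, until $u$ has been replaced by a reduced word $r$ in $J$. Call the resulting link $\leg_r$. We now reach the same braid from $\leg'$. Write $\Delta_J = r r'$ with $r'$ positive, so that
$$\Delta_J^N = r \cdot \bigl( r' \Delta_J^{N-2} \bigr) \cdot \Delta_J.$$
As $N \geq 3$, Lemma~\ref{lem:demazure} turns the middle term into $\Delta_J$. Braid relations turn the last term into the reverse of the word $\Delta_J$. The two can then be removed by repeatedly deleting a square, which leaves $r$. The final link has the same smooth type and the same $\tb$ as $\leg_r$, so its polynomial $R$ is non-zero. Applying \eqref{eq:skein} to each pinch and deletion in reverse order, we conclude that $R(\leg') \neq 0$.
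\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $\mathcal{F}_n$ consist of one representative from each Legendrian isotopy class of sharp links that have braid index at most $n$ and $\tb \leq \max(t_1, \ldots, t_n)$. This set is finite by Proposition~\ref{prop:front} and Lemma~\ref{lem:count}. Attaching a $1$-handle raises $\tb$ by one, so the first claim follows from Proposition~\ref{prop:reduce} by induction on $\tb$.

For the second claim, let $K$ be a quasi-positive link of braid index at most $n$ whose HOMFLY bound is sharp. By \eqref{eq:bounds}, a representative $\leg$ with maximal Thurston-Bennequin number has $\tb(\leg) = \maxsl(K) = -\chi_4(K)$, so $\leg$ is sharp. Stacking the cobordism from a member of $\mathcal{F}_n$ to $\leg$ on a filling of that member gives a filling of $\leg$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdl}
S.~Baader, P.~Dehornoy, and L.~Liechti, \emph{Minor theory for quasipositive surfaces}, Essays in geometry, EMS Press, 2023.

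\bibitem{bg}
K.~Baker and J.~E. Grigsby, \emph{Grid diagrams and Legendrian lens space links}, J. Symplectic Geom. \textbf{7} (2009), 415--448.

\bibitem{bo}
M.~Boileau and S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 825--830.

\bibitem{bz}
J.~Breen and A.~Zupan, \emph{Convex ribbon disks, quasipositivity, and Lagrangian sliceness}, arXiv:2611.05331.

\bibitem{cggs}
R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental, \emph{Algebraic weaves and braid varieties}, Amer. J. Math. \textbf{146} (2024).

\bibitem{cn}
R.~Casals and L.~Ng, \emph{Braid loops with infinite monodromy on the Legendrian contact DGA}, J. Topol. \textbf{15} (2022), 1927--2016.

\bibitem{chantraine}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

\bibitem{cns}
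C.~Cornwell, L.~Ng, and S.~Sivek, \emph{Obstructions to Lagrangian concordance}, Algebr. Geom. Topol. \textbf{16} (2016), 797--824.

\bibitem{cromwell}
P.~Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. \textbf{64} (1995), 37--58.

\bibitem{dynnikov}
I.~Dynnikov, \emph{Transverse-Legendrian links}, arXiv:1911.11806.

\bibitem{dp}
I.~Dynnikov and M.~Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. (2013), 97--144.

\bibitem{ehk}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

\bibitem{eliashberg}
Ya.~Eliashberg, \emph{Topology of $2$-knots in $\rr^4$ and symplectic geometry}, The Floer memorial volume, Progr. Math., vol. 133, Birkh\"auser, 1995, pp.~335--353.

\bibitem{etnyre}
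J.~Etnyre, \emph{Legendrian and transversal knots}, Handbook of knot theory, Elsevier, 2005, pp.~105--185.

\bibitem{fh}
P.~Feller and D.~Hubbard, \emph{Braids with as many full twists as strands realize the braid index}, J. Topol. \textbf{12} (2019), 1069--1092; arXiv:1708.04998.

\bibitem{freedman-he}
M.~Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991), 189--229.

\bibitem{gm}
J.~Gonz\'alez-Meneses and P.~M.~G. Manch\'on, \emph{Closures of positive braids and the Morton--Franks--Williams inequality}, Topology Appl. \textbf{174} (2014), 14--24.

\bibitem{hs}
K.~Hayden and J.~Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1813--1821.

\bibitem{higman}
G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

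\bibitem{hm}
J.~Hughes and J.~Ma, \emph{Exact Lagrangian fillability of $3$-braid closures}, arXiv:2507.16747.

\bibitem{km}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{ls}
E.~Lipman and J.~Sabloff, \emph{Lagrangian fillings of Legendrian $4$-plat knots}, arXiv:1709.02890.

\bibitem{malyutin}
A.~Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. \textbf{16} (2005), 791--813.

\bibitem{mt}
T.~Mark and B.~Tosun, \emph{Fillable contact structures from positive surgery}, arXiv:2301.10122.

\bibitem{rudolph}
L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

\bibitem{rutherford}
D.~Rutherford, \emph{Thurston-Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.

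\bibitem{sw}
H.~Short and B.~Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000), 279--312.

\bibitem{tagami}
K.~Tagami, \emph{On the Lagrangian fillability of almost positive links}, J. Korean Math. Soc. \textbf{56} (2019).

\end{thebibliography}

\end{document}
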